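\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}_{nk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of dual attainment\\ in the multistochastic Monge--Kantorovich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multistochastic Monge--Kantorovich problem one minimizes $\int c\,d\pi$ over
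measures on a product of $n$ spaces whose projections onto all products of $k$ factors
are prescribed. Gladkov, Kolesnikov and Zimin proved that the dual problem has a
solution if some feasible measure is comparable to a product measure, and that it may
have none otherwise. We give a short self-contained proof of this theorem. Existence is
obtained from an inclusion--exclusion formula, the theorems of Fubini and Fatou, and the
completeness of $L^2$. We also give short proofs of the absence of a duality gap and,
with better constants, of the boundedness of a dual solution in the $(3,2)$-problem.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the duality theory developed by Gladkov, Kolesnikov and Zimin in
\cite{GKZ} for a generalization of the transportation problem.

Given probability measures $\mu_1,\dots,\mu_n$ and a cost function $c$, the
multimarginal Kantorovich problem and its dual read
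\[
\int c\,d\pi\to\inf, \qquad\qquad \sum_{i=1}^n\int f_i\,d\mu_i\to\sup .
\]
Here $\pi$ has marginals $\mu_i$, and $\sum_i f_i(x_i)\le c(x)$. We refer to
\cite{RR,Villani} for the general theory. By a theorem of Kellerer \cite{Kell}, the
supremum is attained whenever $|c|$ is dominated by a sum of integrable functions of one
variable.

In the multistochastic problem, introduced in \cite{GKZ0}, all the $k$-dimensional
marginals are prescribed; see \cite{GK} for recent work on it. The potentials now share
variables, and Kellerer's theorem becomes false. The main existence and nonexistence
theorem of \cite{GKZ} says that it survives for so-called reducible marginals and can
fail for other marginals. Our aim is a simpler proof of that theorem in its full
generality. No result of \cite{GKZ} is used.

The note is arranged as follows. Section~\ref{sec:prelim} contains the definitions, the
statements and a comparison with earlier arguments. Section~\ref{sec:duality} shows that
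there is no duality gap. Section~\ref{sec:existence} proves the main theorem; the
existence part occupies Subsections~\ref{sub:functions} and~\ref{sub:reducible} and does
not depend on Section~\ref{sec:duality}. Section~\ref{sec:bounded} deals with bounded
dual solutions.

\section{The multistochastic problem. Preliminaries and results}\label{sec:prelim}

Throughout, $1\le k<n$, the spaces $X_1,\dots,X_n$ are Polish, and all functions and
measures are Borel. For $\beta\subseteq\{1,\dots,n\}$ put $X_\beta=\prod_{i\in\beta}X_i$,
and let $x_\beta$ be the projection to $X_\beta$ of a point $x\in X=\prod_{i=1}^nX_i$.
The letter $\alpha$ always runs over the family $\I$ of $k$-element subsets of
$\{1,\dots,n\}$. A probability measure $\mu_\alpha$ is given on each $X_\alpha$.

\begin{definition}
A probability measure on $X$ is \emph{uniting} if its projection to $X_\alpha$ equals
$\mu_\alpha$ for every $\alpha$. The set of such measures is denoted by $\Pi$.
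\end{definition}

\begin{problem}[Primal problem]
Minimize $\int c\,d\pi$ over $\pi\in\Pi$.
\end{problem}

\begin{problem}[Dual problem]
Maximize $\sum_\alpha\int f_\alpha\,d\mu_\alpha$ over $\mu_\alpha$-integrable functions
$f_\alpha\colon X_\alpha\to[-\infty,+\infty)$ such that
$\sum_\alpha f_\alpha(x_\alpha)\le c(x)$ for all $x\in X$.
\end{problem}

We write $C_L$ for the space of continuous functions $u$ on $X$ such that
$|u(x)|\le\sum_\alpha h_\alpha(x_\alpha)$ with some
$h_\alpha\in C(X_\alpha)\cap L^1(\mu_\alpha)$.

\subsection{The relaxed dual problem}

Assume that $\Pi\neq\varnothing$. Let $\cS$ be the vector space of functions
$F(x)=\sum_\alpha f_\alpha(x_\alpha)$ with real-valued $\mu_\alpha$-integrable
$f_\alpha$. For $F\in\cS$ and any $\pi\in\Pi$ we have
$\int F\,d\pi=\sum_\alpha\int f_\alpha\,d\mu_\alpha$.

\begin{definition}
A subset of $X$ is \emph{thin} if it is contained in
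$\bigcup_\alpha\{x\colon x_\alpha\in N_\alpha\}$ for some sets $N_\alpha$ with
$\mu_\alpha(N_\alpha)=0$. A function $F\in\cS$ is \emph{admissible} if $F\le c$ outside a
thin set.
\end{definition}

A countable union of thin sets is thin, and a thin set is null for every uniting measure.
The \emph{relaxed dual problem} is to find
\[
J=\sup\Bigl\{\int F\,d\pi\colon F\text{ is admissible}\Bigr\},
\]
where $\pi\in\Pi$ is arbitrary. The two dual problems have the same value, and one is
solvable if and only if the other is. Indeed, in one direction we set $f_\alpha=-\infty$
on $N_\alpha$, and in the other we replace the value $-\infty$ by $0$.

\begin{remark}
Thin sets are the sets of zero $(n,k)$-thickness of \cite{GKZ}, which are defined by
asking only that $\sum_\alpha\mu_\alpha(N_\alpha)$ can be made arbitrarily small. To see
this, take covers with $\sum_\alpha\mu_\alpha(N_\alpha^t)\le2^{-t}$, put
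$N_\alpha=\limsup_tN_\alpha^t$, and apply the Borel--Cantelli lemma.
\end{remark}

\subsection{Solvability of the dual problem}

\begin{definition}
The family $\{\mu_\alpha\}$ is \emph{reducible} if there are $\mu\in\Pi$, a product
$\nu=\nu_1\otimes\dots\otimes\nu_n$ of probability measures, and constants $0<m\le M$
such that
\begin{equation}\label{eq:red}
m\nu\le\mu\le M\nu .
\end{equation}
\end{definition}

The main theorem is the following (see \cite[Sections 2.5, 5.2 and 5.3]{GKZ}).

\begin{theorem}[Gladkov--Kolesnikov--Zimin]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\upshape(a)] Let $\{\mu_\alpha\}$ be reducible, and let
$c\colon X\to[-\infty,+\infty]$ be a measurable function with
$|c(x)|\le\sum_\alpha c_\alpha(x_\alpha)$ for some $\mu_\alpha$-integrable
$c_\alpha\colon X_\alpha\to(-\infty,+\infty]$. Then the supremum in the dual problem,
standard or relaxed, is finite and attained.
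\item[\upshape(b)] If in addition $c\in C_L$, then the primal problem also has a
solution, and the two optimal values coincide.
\item[\upshape(c)] There are a probability measure $\mu$ on $\mathbb N^3$ and a cost
$c\colon\mathbb N^3\to\{0,1\}$ such that the dual $(3,2)$-problem for the projections of
$\mu$ has no solution. The measure $\mu$ charges every point, so it is equivalent to the
product of its one-dimensional marginals.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}

The proof of (a) in \cite{GKZ} looks for compactness of the individual potentials. A
linear system is solved to express them through sections of their sum. A base point for
the sections is selected by Markov's inequality, separately for each term of a maximizing
sequence. This yields $L^1$ bounds, and Koml\'os' theorem is then applied to each
potential.

We keep the idea of using sections, but take the limit first. The sums $F_t$ are bounded
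from above, so a maximizing sequence can be chosen for which $e^{F_t}$ is Cauchy in
$L^2$. After that a single generic base point serves the whole sequence, and the limit is
automatically a sum of integrable potentials. No estimate of the potentials is needed,
and neither is Koml\'os' theorem.

The tools have a history of their own. Lemma~\ref{lem:identity} is the anchored
decomposition, see \cite{KSWW}. For sums with a single kernel, statements close to
Lemma~\ref{lem:limit} were proved by Navrotskaya and Rabier \cite{NR}. They were combined
with $L^2$ convergence of exponentials in \cite{Nav} to solve an inverse problem of
statistical mechanics. Our choice of the maximizing sequence is a variant of the
well-known elementary substitute for Koml\'os' theorem, see \cite[Lemma A1.1]{DS} and
\cite[Section 2.1]{BSV}.

The absence of a duality gap is deduced in \cite{GKZ} from a theorem of Zaev \cite{Zaev}
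on a larger product space. We apply instead the Hahn--Banach and Daniell--Stone theorems
directly, as Bartl, Cheridito, Kupper and Tangpi \cite{BCKT} do for one-dimensional
marginals. Our example for (c) differs from the one in \cite{GKZ}, but it borrows the
mechanism: a potential is forced to grow linearly where the weights decay quadratically,
and a geometric perturbation provides full support.

\section{Absence of a duality gap}\label{sec:duality}

We use the Daniell--Stone theorem in the following form \cite[Theorem 4.5.2]{Dudley}.
\emph{Let $E$ be a vector lattice of real functions containing the constants. Let $L$ be
a positive linear functional on $E$ such that $L(u_t)\to0$ whenever $u_t\downarrow0$
pointwise. Then $L$ is the integral with respect to a measure on the $\sigma$-algebra
generated by $E$.}

\begin{theorem}\label{thm:duality}
Let either $E=C_L$ and $\cH_\alpha=C(X_\alpha)\cap L^1(\mu_\alpha)$, or $E=C_b(X)$ and
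$\cH_\alpha=C_b(X_\alpha)$. Then for every $c\in E$
\[
\inf_{\pi\in\Pi}\int c\,d\pi=\sup\Bigl\{\sum_\alpha\int f_\alpha\,d\mu_\alpha\colon
f_\alpha\in\cH_\alpha,\ \sum_\alpha f_\alpha\le c\Bigr\},
\]
and the infimum is attained if $\Pi\ne\varnothing$.
\end{theorem}

\begin{proof}
For $u\in E$ put
\[
p(u)=\inf\Bigl\{\sum_\alpha\int h_\alpha\,d\mu_\alpha\colon h_\alpha\in\cH_\alpha,\
u\le\sum_\alpha h_\alpha\Bigr\}.
\]
The supremum in the theorem is $-p(-c)$, and it is at most $\int c\,d\pi$ for each
$\pi\in\Pi$. If $p(0)<0$, then $p\equiv-\infty$ by scaling, and both sides equal
$+\infty$. Otherwise $p$ is finite and sublinear. The Hahn--Banach theorem then gives a
linear functional $L\le p$ on $E$ with $L(-c)=p(-c)$. Since $p(u)\le0$ for $u\le0$, it is
positive. Applying $L\le p$ to $\pm h$, we get $L(h)=\int h\,d\mu_\alpha$ for
$h\in\cH_\alpha$.

Let $u_t\downarrow0$ in $E$, let $u_1\le\sum_\alpha h_\alpha$ with
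$h_\alpha\in\cH_\alpha$, and let $\eps>0$. Take $R>0$ with
$\sum_\alpha\int(h_\alpha-R)^+d\mu_\alpha\le\eps$, and put $R'=\binom nkR$. For each $i$
let $\mu_i$ be the projection to $X_i$ of some $\mu_\alpha$ with $i\in\alpha$, and take a
nonempty compact $K_i\subseteq X_i$ with $R'\mu_i(X_i\setminus K_i)\le\eps$. By Dini's
theorem, some $u_t$ is less than $\eps$ on $\prod_iK_i$. By compactness there is
$\delta>0$ such that $u_t(x)<\eps$ whenever $\operatorname{dist}(x_i,K_i)<\delta$ for all
$i$. Hence, everywhere on $X$,
\[
u_t(x)\le\eps+\sum_\alpha\bigl(h_\alpha(x_\alpha)-R\bigr)^+
+R'\sum_{i=1}^n\min\bigl(1,\operatorname{dist}(x_i,K_i)/\delta\bigr),
\]
and so $L(u_t)\le(n+2)\eps$. Thus $L(u_t)\downarrow0$.

By the Daniell--Stone theorem, $L$ is the integral with respect to a Borel measure $\pi$.
This measure is uniting because $C_b(X_\alpha)\subseteq\cH_\alpha$, and
$\int c\,d\pi=-p(-c)$.
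\end{proof}

\begin{corollary}\label{cor:slack}
Let $\Pi\neq\varnothing$ and $c\in C_L$. Then the primal problem has a solution $\pi$,
and $\int c\,d\pi=J$. If $F$ solves the relaxed dual problem, then $F=c$ $\pi$-almost
everywhere.
\end{corollary}

\begin{proof}
Every admissible $F$ satisfies $F\le c$ $\pi$-a.e., so $J\le\int c\,d\pi$. The opposite
inequality follows from Theorem~\ref{thm:duality}. If $F$ is optimal, then $c-F$ is
nonnegative $\pi$-a.e.\ and has zero integral.
\end{proof}

\section{Existence and nonexistence of a dual solution}\label{sec:existence}

\subsection{Sums of functions of $k$ variables and their limits}\label{sub:functions}

For $x,y\in X$ let $x_\beta y$ be the point with coordinates $x_i$ for $i\in\beta$ and
$y_i$ for $i\notin\beta$.

\begin{lemma}\label{lem:identity}
There are integers $a_\beta$, depending only on $n$, $k$ and $\beta$, such that
\begin{equation}\label{eq:identity}
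F(x)=\sum_{|\beta|\le k}a_\beta F(x_\beta y)\qquad\text{for all }F\in\cS\text{ and all }x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_i$ be the operator that substitutes $y_i$ for the $i$th variable of a function.
These operators commute, so
\[
\Id=\prod_{i=1}^n\bigl((\Id-R_i)+R_i\bigr)
=\sum_{\gamma\subseteq\{1,\dots,n\}}\ \prod_{i\in\gamma}(\Id-R_i)\prod_{i\notin\gamma}R_i .
\]
A term with $|\gamma|>k$ annihilates each summand $f_\alpha$ of $F$, because there is
$i\in\gamma\setminus\alpha$, and $(\Id-R_i)f_\alpha=0$. A term with $|\gamma|\le k$ sends
$F$ to $\sum_{\beta\subseteq\gamma}(-1)^{|\gamma\setminus\beta|}F(x_\beta y)$.
\end{proof}

\begin{example}
For $n=2$ and $k=1$, formula \eqref{eq:identity} reads
$F(x_1,x_2)=F(x_1,y_2)+F(y_1,x_2)-F(y_1,y_2)$.
\end{example}

The next lemma is the only place where reducibility enters.

\begin{lemma}\label{lem:limit}
Let $\mu\in\Pi$ satisfy \eqref{eq:red}. If functions $F_t\in\cS$ converge $\mu$-almost
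everywhere to a $\mu$-integrable function, then they converge outside a thin set to a
function $F\in\cS$.
\end{lemma}

\begin{proof}
Let $G$ be a real-valued version of the limit, and let $N=\{x\colon F_t(x)\not\to G(x)\}$.
Since $m\nu\le\mu$, we have $G\in L^1(\nu)$ and $\nu(N)=0$. By Fubini's theorem,
$\nu$-almost every $y\in X$ has the following property: for each $\beta$, the function
$x\mapsto G(x_\beta y)$ is $\nu$-integrable and the set $\{x\colon x_\beta y\in N\}$ is
$\nu$-null. Fix one such $y$ and put
\[
F(x)=\sum_{|\beta|\le k}a_\beta G(x_\beta y).
\]
Since $\mu\le M\nu$, these functions are $\mu$-integrable and these sets are $\mu$-null.
For $|\beta|\le k$ they depend only on $x_\alpha$, where $\alpha$ is any element of $\I$
containing $\beta$. Therefore $F\in\cS$, and the set
$\bigcup_{|\beta|\le k}\{x\colon x_\beta y\in N\}$ is thin. For $x$ outside this set,
formula \eqref{eq:identity} applied to $F_t$ gives $F_t(x)\to F(x)$.
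\end{proof}

\subsection{The reducible case}\label{sub:reducible}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\mu$ be as in \eqref{eq:red}. Replacing the infinite values of the $c_\alpha$ by
zero, we obtain $H\in\cS$ with $|c|\le H$ outside a thin set. In particular, $-H$ is
admissible. Subtract $H$ from the cost and from all admissible functions. We may thus
assume that every admissible function is nonpositive $\mu$-a.e., and that
$-\infty<J\le0$.

For $t\in\mathbb N$ let $A_t$ be the set of admissible $F$ with $\int F\,d\mu\ge J-1/t$.
These sets are nonempty, convex and decreasing. Put
\[
Q(F)=\int e^{2F}d\mu,\qquad q_t=\inf_{A_t}Q .
\]
The numbers $q_t$ increase to some $q\le1$. Choose $F_t\in A_t$ with $Q(F_t)\le q+1/t$.
For $s\ge t$ the midpoint of $F_s$ and $F_t$ belongs to $A_t$, and hence
\[
\int\bigl(e^{F_s}-e^{F_t}\bigr)^2d\mu
=Q(F_s)+Q(F_t)-2Q\Bigl(\frac{F_s+F_t}{2}\Bigr)\le2(q-q_t)+\frac2t .
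\]
So $e^{F_t}$ converges in $L^2(\mu)$. Along a subsequence, $F_t$ converges $\mu$-a.e.\ to
a function $G$ with values in $[-\infty,0]$. Fatou's lemma applied to $-F_t$ gives
$\int G\,d\mu\ge J$; in particular, $G$ is $\mu$-integrable.

By Lemma~\ref{lem:limit}, the subsequence converges outside a thin set to some $F\in\cS$.
A countable union of thin sets is thin, so $F$ is admissible. Finally,
$\int F\,d\mu=\int G\,d\mu\ge J$.
\end{proof}

Part (b) of Theorem~\ref{thm:main} is contained in Corollary~\ref{cor:slack}.

\subsection{The irreducible case}

Let $X_1=X_2=X_3=\mathbb N=\{1,2,\dots\}$, and consider the staircase
$P=\{(i,j)\in\mathbb N^2\colon i-j\in\{0,1\}\}$. Define
\[
\sigma(i,j)=\begin{cases}\kappa j^{-2},&(i,j)\in P,\\ \kappa2^{-i-j},&(i,j)\notin P,\end{cases}
\qquad \mu(i,j,z)=2^{-z}\sigma(i,j),\qquad c(i,j,z)=\one[i=j,\ z=1],
\]
where $\kappa$ makes $\sigma$ a probability measure. Let $\mu_{12}=\sigma$, $\mu_{13}$ and
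$\mu_{23}$ be the projections of $\mu$.

\begin{lemma}\label{lem:charge}
If $\pi\in\Pi$, $(a,b)\in P$, $b\ge11$ and $z\in\{1,2\}$, then $\pi(a,b,z)>0$.
\end{lemma}

\begin{proof}
Put $h(i,j)=\one[i>b]-\one[j\ge a]$. The only point of $P$ where $h\neq0$ is $(a,b)$.
Also $|h|\le1$, and $h(i,j)=0$ if $\max(i,j)<b$. The measures $\pi$ and $\mu$ have the
same projections to $X_1\times X_3$ and to $X_2\times X_3$, so
\[
\sum_{i,j}h(i,j)\bigl(\pi(i,j,z)-\mu(i,j,z)\bigr)=0 .
\]
Both $\pi(i,j,z)$ and $\mu(i,j,z)$ lie in $[0,\sigma(i,j)]$. Isolating the term $(a,b)$,
we obtain
\[
|\pi(a,b,z)-\mu(a,b,z)|\le\sum_{\max(i,j)\ge b}\kappa2^{-i-j}\le\frac{4\kappa}{2^b}
<\frac{\kappa}{4b^2}\le\mu(a,b,z). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that $\{f_{12},f_{13},f_{23}\}$ is a dual solution. The marginals charge every
point, so these functions are finite. By Corollary~\ref{cor:slack}, their sum equals $c$
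at all the points listed in Lemma~\ref{lem:charge}. Put
\[
\varphi(i)=f_{13}(i,1)-f_{13}(i,2),\qquad\psi(j)=f_{23}(j,1)-f_{23}(j,2).
\]
Subtracting the equality at $z=2$ from the equality at $z=1$, we find that
\[
\varphi(b)+\psi(b)=1,\qquad\varphi(b+1)+\psi(b)=0\qquad\text{for all }b\ge11 .
\]
Hence $\varphi(b+1)=\varphi(b)-1$ for $b\ge 11$, and $\sum_i|\varphi(i)|/i^2=\infty$. But
$\mu_{13}(i,z)\ge\kappa/(4i^2)$ for $z\in\{1,2\}$, so $f_{13}$ is not integrable. This is
a contradiction.
\end{proof}

\section{Boundedness of a dual solution in the $(3,2)$-problem}\label{sec:bounded}

The following theorem is proved in \cite[Section 6.1]{GKZ} with the constants
$-26\frac23$ and $13\frac13$ in place of $-4$ and $2$. The estimates below are those of
\cite{GKZ}, written for conditional expectations instead of auxiliary measures. The
constants improve because we average over the base point, as in Hoeffding's decomposition
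\cite{Hoeffding}.

\begin{theorem}
Let $(n,k)=(3,2)$, $\mu_{ij}=\mu_i\otimes\mu_j$ and $\nu=\mu_1\otimes\mu_2\otimes\mu_3$.
Let $c\ge0$ be bounded and continuous, and put $B=\|c\|_\infty$. Then every dual solution
satisfies $f_{12}+f_{13}+f_{23}\ge-12B$ $\nu$-almost everywhere. Moreover, the standard
dual problem has a solution with $-4B\le f_{ij}\le2B$ everywhere.
\end{theorem}

\begin{proof}
The family $\{\mu_{ij}\}$ is reducible. Let $F$ be any solution of the relaxed dual
problem, and let $\pi$ be a primal solution. By Corollary~\ref{cor:slack}, $J\ge0$ and
$F=c\ge0$ $\pi$-a.e. Let $G_\beta$ be a finite version of $\mathbb E_\nu[F\mid x_\beta]$,
so that $G_\varnothing=J$. Since $F\le B$ $\nu$-a.e., we may take $G_{ij}\le B$. Outside a
thin set,
\begin{equation}\label{eq:hoeffding}
F=G_{12}+G_{13}+G_{23}-G_1-G_2-G_3+J .
\end{equation}
Indeed, this identity is linear in $F$, and it is evident for a function of two
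variables.

Under $\pi$ the coordinates are pairwise independent, with laws $\mu_i$. Taking
$\mathbb E_\pi[\,\cdot\mid x_1]$ in \eqref{eq:hoeffding}, we get
\[
0\le\mathbb E_\pi[F\mid x_1]=G_1+\mathbb E_\pi[G_{23}\mid x_1]-J\le G_1+B-J .
\]
By symmetry, $G_i\ge J-B$ $\mu_i$-a.e.\ for each $i$. Using \eqref{eq:hoeffding} once
more, we see that $\pi$-a.e.
\[
G_{12}-G_1-G_2=F-G_{13}-G_{23}+G_3-J\ge-3B .
\]
The left-hand side depends only on $(x_1,x_2)$, so the bound holds $\mu_{12}$-a.e. The
same applies to the other pairs. Hence the functions
$g_{ij}=G_{ij}-\frac12(G_i+G_j)+\frac13J$ satisfy
\[
-4B\le-3B+(J-B)+\tfrac13J\le g_{ij}\le B-(J-B)+\tfrac13J\le2B\qquad\mu_{ij}\text{-a.e.}
\]
Their sum equals $F$ outside a thin set, which gives $F\ge-12B$ $\nu$-a.e.

Choose $\mu_{ij}$-null sets $N_{ij}$ such that $-4B\le g_{ij}\le2B$ off $N_{ij}$, and such
that $\sum g_{ij}\le c$ unless $(x_i,x_j)\in N_{ij}$ for some pair. Redefine $g_{ij}$ to
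be $-4B$ on $N_{ij}$. At the exceptional points the sum is now at most
$-4B+2B+2B=0\le c$. Thus $\{g_{ij}\}$ solves the standard dual problem.
\end{proof}

\end{document}
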